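\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\be{\mathbf e}
\newcommand\pa{\partial}
\newcommand\ka{\kappa}
\newcommand\vep{\varepsilon}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\supp{\operatorname{supp}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\jx{\langle x\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

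\title{The Least Radiation Loss of an Open Wave-Guide Junction:\\
Scattering Matrices and a Sharp Size--Loss Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave guided into a junction of open wave-guides leaves it partly in the
channels and partly as radiation. For the scalar model, in any dimension, we
determine how small the radiated part can be and which channel-to-channel
scattering matrices occur. We assume a nondegeneracy condition, which holds for
every bend, for generic planar networks, and in three dimensions whenever no two
channels are opposite. Then no junction is lossless, and the scattering matrices
are exactly the symmetric strict contractions. Among junctions of radius $R$
whose near field is at most $e^{mR},$ the least possible loss is
$\exp(-2\gamma R+o(R)).$ The constant $\gamma$ is explicit, and depends only on
$m,$ the propagation constant and the background wave number. For almost every
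frequency the lower bound holds, with $m=0,$ for an arbitrary sequence of
junctions. The lower bound and its sharpness follow from a characterization, up to
factors $e^{o(R)},$ of the scattering matrices that can be realized at a given size.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
Bends, splitters and couplers are the elementary parts of a photonic circuit.
Each consists of a few unclad dielectric channels that run into a bounded
\emph{junction}, and each can lose power to the surrounding medium. A designer
who is given the channels, and may choose the material in the junction, faces
two questions. Which ways of distributing the incoming power among the channels
are possible? How much loss must be accepted in a device of a given size?

We study these questions for the scalar equation
\begin{equation}\label{helm}
 (\Delta+q(x)+k^2)u=0\quad\text{in }\bbR^d,\ d\geq 2.
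\end{equation}
Here $k^2+q(x)=\omega^2\epsilon(x),$ where $\omega$ is the frequency and
$\epsilon$ is the permittivity. Outside a ball, $q$ is supported in finitely many
tubes and is invariant along each of them.

The forward problem for such networks is well posed. Epstein and
Mazzeo~\cite{EM}, using work of Isozaki~\cite{Isozaki}, Melrose~\cite{Melrose} and
Vasy~\cite{Vasy}, gave radiation conditions that imply uniqueness, and defined
the channel-to-channel scattering coefficients. Later papers treat acoustic and,
with restrictions, electromagnetic networks~\cite{EMQV}, and incident plane
waves~\cite{QE}. The problem of estimating the coefficients and the radiated
energy, with a view to optimal design, is posed in Section~6 and Appendix~B
of~\cite{EM}.

What is known about the loss concerns particular designs. There are formal
asymptotics for circular bends~\cite{Marcatili,Marcuse}, and many numerical
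optimizations, for example~\cite{Jangra}. Perfectly transmitting junctions have
been constructed in closed wave-guides, where there is no radiation; see
\cite{BCN,Chesnel}. For open wave-guides we know of no earlier lower bound that
applies to all designs. The closest rigorous result is the Rellich theorem for
planar sectors in~\cite{BFHT}, which is qualitative. The model for the bound that
we prove is Chu's limit for antennas~\cite{Chu}. It relates the radiated power to
the radius of an enclosing sphere and the energy stored outside that sphere,
whatever the sphere contains.

To describe the results, let $\beta=k\cosh\tau$ be the propagation constant of a
wave-guide mode, and set
\begin{equation}\label{gamma0}
 \gamma=k\tau\cosh s,\qquad\text{where }\ s-\tanh s=\tau.
\end{equation}
Suppose that the channels are nondegenerate (Definition~\ref{def.nd}). We show
that a junction contained in a ball of radius $R$ radiates at least the fraction
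\begin{equation}\label{law}
 \exp(-2\gamma R-o(R))
\end{equation}
of the power arriving in this mode, unless the field just outside the ball is
exponentially large. The exception requires a resonance, and we show that a
sequence of junctions can exploit it only on a set of frequencies of measure
zero. The constant $\gamma$ cannot be improved at a fixed frequency. Moreover
every symmetric unitary matrix can be implemented with the loss~\eqref{law},
computed for the most weakly guided mode. Thus the optimal exponent does not depend on the
dimension, on the angles between the channels, or on the task that the
junction performs. These facts follow from Theorem~\ref{thm.main}, which
describes the realizable scattering matrices by a family of inequalities.

The lower bounds place no restriction on the material in the junction. The
junctions that show their sharpness are dielectric, but they contain a thin
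layer of high contrast resonators. We claim no bound for the permittivity or the
field within that layer.

The proofs rest on two pieces of analysis. The first is a pair of three-sphere
inequalities, which show that the channels do not change the exponential rate at
which a wave tunnels through the centrifugal barrier. They combine the positive
commutator method of Mourre~\cite{Mourre} and Froese and Herbst~\cite{FH} with
radial Carleman weights, as in~\cite{CV,Datchev}; for the free equation
compare~\cite{BM}. The second is a finite multiple scattering series, which cuts
off a wave-guide mode with the smallest possible error. That error is carried by
the evanescent tail of the mode, in the directions perpendicular to the channel.
We show that it cannot be cancelled, and this is the origin of the loss.

Section~\ref{sec2} defines the scattering matrix and Section~\ref{sec3} states the
results. The two tools are developed in Sections~\ref{sec4} and~\ref{sec5}. The
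lower bound is proved in Section~\ref{sec6}, and the optimal junctions are
constructed in Section~\ref{sec7}. Appendix~\ref{appA} contains a density lemma
used in the construction, and Appendix~\ref{appB} treats variable frequency.
\smallskip

\centerline{\bf Notational Conventions}
\begin{enumerate}
\item We write $r=|x|,$ $\jx=(1+r^2)^{1/2}$ and $B_R=\{r<R\}.$ The norm $\|\cdot\|$ of
 a function is its $L^2$-norm.
\item $\chi$ is a fixed smooth function with $\chi(t)=0$ for $t\leq0$ and
 $\chi(t)=1$ for $t\geq1.$
\item A function $f$ is \emph{decaying} if $e^{cr}f\in L^2$ for some $c>0.$
\item The channels are fixed throughout, and constants may depend on them.
\end{enumerate}

\section{Wave-Guide Modes and the Scattering Matrix}\label{sec2}
Fix $k>0$ and a finite set $\cC=\{v_\alpha\}\subset S^{d-1}$ of \emph{channel
ends}. Write $x_\alpha=\langle x,v_\alpha\rangle$ and $x^\alpha=x-x_\alpha v_\alpha.$ The
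cross-section of channel $\alpha$ is a real, bounded, measurable function
$q_\alpha$ with compact support in $v_\alpha^\perp.$ The reference network is
\[
 q^0(x)=\sum_\alpha q_\alpha(x^\alpha)\chi(x_\alpha-r_*),\qquad P_0=\Delta+q^0+k^2 .
\]
Here $r_*\geq 1$ is so large that the supports of the terms, which we call the
\emph{tubes}, are disjoint. A \emph{junction of radius $R$} is any real, bounded
function $V$ supported in $\overline{B_R}.$ We set $P=P_0+V.$

\begin{theorem}\label{thm.lap}
For every junction, $\jx^{-1}(P+i\sigma)^{-1}\jx^{-1}$ is a H\"older continuous
function of $\sigma\in(0,1],$ in the norm of operators on $L^2.$
\end{theorem}

This is a standard consequence of Mourre's theory; we check the hypotheses in
Section~\ref{sec4.3}. Denote the limit $(P+i0)^{-1}$ by $G,$ or by $G_0$ if
$V=0.$ We call $u$ \emph{outgoing} if $u=Gf$ with $f$ decaying. For smooth
potentials and data this is the outgoing solution of~\cite{EM,Vasy}. The notion
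does not depend on $V,$ because $G_0f=G(f+VG_0f).$ A function that decays together
with its first two derivatives is outgoing; we call such a function
\emph{negligible}.

We number the wave-guide modes of all the channels by $j=1,\dots,N,$ and assume
that $N\geq1.$ Mode $j$ belongs to a channel $\alpha=\alpha(j),$ and is given by a
real $L^2$-solution of $(\Delta+q_\alpha)\phi_j=\ka_j^2\phi_j$ on $v_\alpha^\perp,$ with
$\ka_j>0.$ In each channel the $\phi_j$ are orthonormal. They satisfy
$|\phi_j(y)|\leq Ce^{-\ka_j|y|}.$ Define $\beta_j,\tau_j>0$ and $\psi_j^\pm$ by
\[
 \ka_j=k\sinh\tau_j,\qquad \beta_j=k\cosh\tau_j,\qquad
 \psi_j^\pm=\beta_j^{-1/2}e^{\pm i\beta_jx_\alpha}\phi_j(x^\alpha).
\]
We write $\chi\psi_j^\pm$ for $\chi(x_\alpha)\psi_j^\pm.$ The function
$P(\chi\psi_j^\pm)$ is decaying. Replacing $\beta_j$ by $(\beta_j^2+i\sigma)^{1/2},$ and
letting $\sigma\to0^+,$ shows that $\chi\psi_j^+$ is outgoing.

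We call $u$ \emph{admissible} if $u-\sum a_j\chi\psi_j^-$ is outgoing for some
$a\in\bbC^N.$ For admissible functions and their conjugates we set
\[
 \{u,w\}=\int (wPu-uPw)\,dx,\qquad \Phi(u,w)=\frac1{2i}\{u,\bar w\},\qquad \Phi(u)=\Phi(u,u).
\]
These forms do not depend on $V,$ and they vanish if one argument is negligible.
If $P_0u=P_0w=0$ for $r>R,$ then $\{u,w\}$ is the integral of $w\pa_ru-u\pa_rw$ over
any larger sphere, so $\Phi(u)$ is the flux of $u.$ Since $G$ is symmetric,
$\{u,w\}=0$ if both functions are outgoing. If $u=Gf,$ then
\begin{equation}\label{fluxpos}
 \Phi(u)=\lim_{\sigma\to0^+}\sigma\|(P+i\sigma)^{-1}f\|^2\geq0.
\end{equation}

Integration by parts gives $\{\chi\psi_i^+,\chi\psi_j^-\}=2i\delta_{ij}$ and
$\{\chi\psi_i^\pm,\chi\psi_j^\pm\}=0.$ Hence an admissible function has a unique
decomposition
\[
 u=\sum_j(a_j\chi\psi_j^-+b_j\chi\psi_j^+)+u^\circ,\qquad
 u^\circ\text{ outgoing},\quad \{u^\circ,\chi\psi_j^\pm\}=0.
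\]
The vectors $a=a(u)$ and $b=b(u)$ are the incoming and outgoing
\emph{amplitudes}. The form $\Rad(u,w)=\Phi(u^\circ,w^\circ)$ is non-negative, and
$\Rad(u)=\Rad(u,u)$ is the radiated power. We have
\begin{align}
 \{u,w\}&=2i\sum_j\big(b_j(u)a_j(w)-a_j(u)b_j(w)\big),\label{recip}\\
 \Phi(u,w)&=\langle b(u),b(w)\rangle-\langle a(u),a(w)\rangle+\Rad(u,w).\label{balance}
\end{align}

For each $a\in\bbC^N$ there is a unique admissible solution of $Pu=0$ with
incoming amplitude $a,$ namely $u_a=(\Id-GP)\sum a_j\chi\psi_j^-.$ The
\emph{scattering matrix} is defined by $Sa=b(u_a).$ Up to sign and normalization,
its entries are the coefficients of~\cite[Appendix B]{EM}. By~\eqref{recip}
and~\eqref{balance}, $S$ is a symmetric contraction, and the \emph{loss} is
\[
 L(a)=|a|^2-|Sa|^2=\Rad(u_a).
\]
The \emph{near field} of a junction of radius $R$ is
\[
 M=\sup_{|a|=1}\|u_a\|_{L^2(A_R)},\qquad A_R=\{R+1<r<R+2\}.
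\]

\section{The Size--Loss Law}\label{sec3}
A straight wave-guide has no loss, so a lower bound requires some hypothesis on
the channels. A \emph{route} is a path of length $\pi/2$ on $S^{d-1}$ that starts
in $\cC,$ consists of great circle arcs, and changes direction only at points of
$\cC.$

\begin{definition}\label{def.nd}
If $d\geq3,$ the channels are \emph{nondegenerate} when no two channels with
$v_\alpha=-v_{\alpha'}$ have a propagation constant in common. If $d=2,$ they are
nondegenerate when, for each mode $j,$ there is a unit vector
$e\perp v_{\alpha(j)},$ $e\notin\cC,$ with the following property: the quarter
circle from $v_{\alpha(j)}$ is the only route to $e$ from a channel that has the
propagation constant $\beta_j.$
\end{definition}

In the plane the condition holds for two channels that are not opposite, as we
can take $e$ on the outer side of the bend. It also holds for two opposite channels with
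no common propagation constant, for the symmetric Y, and whenever the lengths of
the arcs into which $\cC$ divides the circle are rationally independent.

The estimates involve the functions
\begin{equation}\label{hn}
 \Lambda(\ell,\rho)=\max_{s\geq0}\,(\ell s-k\rho\sinh s),\qquad
 h_n(r)=e^{\Lambda(n,r)}=e^{R\Lambda(n/R,\,r/R)}.
\end{equation}
For $kr\geq n$ we have $h_n(r)=1.$ For $kr<n$ we have
$(\log h_n)'=-(n^2/r^2-k^2)^{1/2},$ so $h_n(r)$ is the exponential part of the
Hankel function $H^{(1)}_n(kr).$

\begin{theorem}\label{thm.main}
Let $m,\eta>0.$ For a symmetric contraction $S$ and a constant $K,$ consider the
inequalities
\begin{equation}\label{main}
 \big(|a_j|+|(Sa)_j|\big)e^{-n\tau_j}\leq K\left(L(a)^{1/2}+\frac{e^{mR}}{h_n(R)}\right)
 \quad\text{for all }|a|=1,\ 1\leq j\leq N,\ n\geq0,
\end{equation}
where $L(a)=1-|Sa|^2.$ There is an $R_0$ such that the following hold for $R\geq R_0.$
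\begin{enumerate}
\item If the channels are nondegenerate, then the scattering matrix of every
 junction of radius $R$ with $M\leq e^{mR}$ satisfies~\eqref{main} with $K=e^{\eta R}.$
\item For any channels, if $S$ satisfies~\eqref{main} with $K=e^{-\eta R},$ then $S$ is
 the scattering matrix of a smooth junction $V\geq0$ of radius $R$ with $M\leq e^{mR}.$
\end{enumerate}
In the second part we can also arrange that, for $|a|=1,$ the $L^2$-norm of $u_a$ over
$B_{R+2},$ with an arbitrarily thin spherical layer removed, is at most $e^{mR}.$
\end{theorem}

Since $\Lambda(\ell,1)/\ell\to\infty,$ the inequality~\eqref{main} with $K\leq e^{\eta R}$
and $n=\ell R,$ for one large fixed $\ell,$ implies for large $R$ that
\begin{equation}\label{crude}
 L(a)\geq e^{-CR}\quad\text{for }|a|=1,\qquad C=C(m,\eta).
\end{equation}
The first consequence of the theorem is qualitative.

\begin{theorem}\label{thm.disc}
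If the channels are nondegenerate, then a matrix $S$ is the scattering matrix of
some junction if and only if $S^T=S$ and $\|S\|<1.$ In particular every non-zero incoming
wave radiates.
\end{theorem}
\begin{proof}
A fixed junction is a junction of radius $R$ for all large $R,$ and has $M\leq CR,$
because $\jx^{-1}u_a\in L^2.$ Hence~\eqref{crude} applies. Conversely, let
$\|S\|<1,$ $m=1$ and $\eta<\min(1,k\tau_1,\dots,k\tau_N).$ For large $R,$ \eqref{main}
holds with $K=e^{-\eta R}$: use the second term on the right when $n\leq kR,$ and
the first when $n\geq kR.$
\end{proof}

To state the quantitative consequence we set, for $m\geq0,$
\begin{equation}\label{gammam}
 \gamma_j(m)=\tau_j\,\min_{s>\tau_j}\frac{k\sinh s+m}{s-\tau_j},\qquad
 \gamma(m)=\min_j\gamma_j(m).
\end{equation}
These are continuous in $m,$ and $\gamma_j(0)$ is the constant~\eqref{gamma0}. Let
$\be_j$ be the standard basis of $\bbC^N.$

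\begin{theorem}[The size--loss law]\label{thm.law}
Suppose that the channels are nondegenerate and $m>0.$ With the infimum taken
over all junctions of radius $R$ with $M\leq e^{mR},$ we have, as $R\to\infty,$
\[
 \inf L(\be_j)=e^{-2\gamma_j(m)R+o(R)},\qquad \inf\|\Id-S^*S\|=e^{-2\gamma(m)R+o(R)}.
\]
If $0<\eta<\gamma(m)$ and $R$ is large, then for every symmetric unitary matrix $U$
one of these junctions has $S=(1-e^{-2(\gamma(m)-\eta)R})^{1/2}\,U.$
\end{theorem}
\begin{proof}
Let $\ell_j=\gamma_j(m)/\tau_j.$ By~\eqref{hn} and~\eqref{gammam}, the function
$\Lambda(\ell,1)-\ell\tau_j-m$ is negative for $0\leq\ell<\ell_j$ and positive for
$\ell>\ell_j.$ Apply part~1 of Theorem~\ref{thm.main} with $a=\be_j,$ $n=\ell R,$
$\ell>\ell_j,$ and a small $\eta.$ The last term in~\eqref{main} is then much smaller
than the left side, so $L(\be_j)^{1/2}\geq\frac12e^{-(\ell\tau_j+\eta)R}.$ This gives
the lower bounds.

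Next let $\varrho_j=e^{-(\gamma_j(m)-\eta)R}.$ Treating separately the cases where $n/R$ is larger
or smaller than $\ell_j-\eta/2\tau_j,$ we find an $\eta'>0$ such that
$2e^{-n\tau_j}\leq e^{-\eta'R}(\varrho_j+e^{mR}/h_n(R))$ for all $n\geq 0$ and large $R.$ Hence part~2
applies to $\diag((1-\varrho_j^2)^{1/2}),$ and to $(1-\max\varrho_j^2)^{1/2}U.$
\end{proof}

\begin{remark}
We always have $\gamma_j(0)>\beta_j\tau_j>\ka_j,$ and $\gamma_j(0)/\ka_j\to1$ in the
weak guidance limit $\tau_j\to0.$ For comparison, the formal asymptotics
of~\cite{Marcatili,Marcuse} give the loss $\exp(-2R(\beta\tau-\ka))$ along a circular
arc of radius $R.$ For weak guidance that exponent is about
$\frac23R\ka^3/k^2,$ while the optimal one is about $2R\ka.$
\end{remark}

The hypothesis on the near field can be dropped if the frequency is allowed to
vary. Suppose that $k^2+q^0=\omega^2\epsilon^0(x),$ where $\epsilon^0$ is independent of
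$\omega$ and has a positive lower bound.

\begin{theorem}\label{thm.ae}
For each integer $R\geq 1$ let $\epsilon_R$ be a permittivity that equals $\epsilon^0$ for
$r>R,$ with positive upper and lower bounds that may depend on $R$ in any way. Let
$L_R$ be the loss for $\Delta+\omega^2\epsilon_R.$ For almost every $\omega$ at which the
channels are nondegenerate, and every mode $j,$
\[
 \liminf_{R\to\infty}R^{-1}\log L_R(\be_j)\geq-2\gamma_j(0).
\]
\end{theorem}
The proof is in Appendix~\ref{appB}.

\section{Carleman Estimates for Open Wave-Guide Networks}\label{sec4}
\subsection{A Localized Mourre Estimate}
We interpret $\int(x\cdot\nabla q)|z|^2$ as $-\int q\operatorname{div}(x|z|^2).$ Far out on a
tube $x\cdot\nabla q^0=x^\alpha\cdot\nabla q_\alpha,$ so for $q=q^0+V$ this form is bounded by
$C\|z\|\|z\|_{H^1}.$ With $\nabla_T$ the angular part of the gradient, set
\[
 Q_\vartheta(z)=\int 2\vartheta|\pa_rz|^2+2|\nabla_Tz|^2+(x\cdot\nabla q^0)|z|^2.
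\]

\begin{lemma}\label{lem.mourre}
Given a compact interval $I\subset(0,\infty)$ and $C_0,\eta>0,$ there are $C$ and $r_0$
with the following property. Suppose that $E(r)\in I$ and $\vartheta(r)\in[0,1]$ satisfy
$|E'|+|\vartheta'|\leq C_0/r,$ and that $z\in H^2$ is supported in $r>r_0.$ Then
\[
 Q_\vartheta(z)\geq\int2\vartheta E|z|^2-\cE,\qquad Q_0(z)\leq\int2E|z|^2+\cE,
\]
where $\cE=\eta\|z\|^2+C\|(\Delta+q^0+E)z\|^2.$
\end{lemma}
\begin{proof}
We start on a cross-section. For $z\in H^2(v_\alpha^\perp)$ let
$Q^\perp(z)=2\|\nabla z\|^2+\int(y\cdot\nabla q_\alpha)|z|^2.$ We claim that for all
$\lambda\leq\max I,$ with $\lambda_+=\max(\lambda,0),$
\begin{equation}\label{fiber}
 \big|Q^\perp(z)-2\lambda_+\|z\|^2\big|\leq\eta\|z\|^2+C\|(\Delta+q_\alpha+\lambda)z\|^2.
\end{equation}
Suppose that this fails for $C=i,$ some $\lambda_i,$ and a unit vector $z_i.$ Since
$|Q^\perp(z_i)|\leq C(1+\|(\Delta+q_\alpha+\lambda_i)z_i\|),$ we have
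$(\Delta+q_\alpha+\lambda_i)z_i\to0.$ Along a subsequence $\lambda_i\to\lambda,$ and $z_i$
converges weakly in $H^2$ to a solution of $(\Delta+q_\alpha+\lambda)z=0.$ The virial
theorem gives $Q^\perp(z)=0.$ As $z_i\to z$ in $H^1_{\rm loc},$
\[
 Q^\perp(z_i)=2\lambda_i+\int(2q_\alpha+y\cdot\nabla q_\alpha)|z_i|^2+o(1)\longrightarrow2\lambda(1-\|z\|^2).
\]
If $\lambda>0,$ then $z=0,$ because $-\Delta-q_\alpha$ has no positive eigenvalue. If
$\lambda<0,$ then $\|z\|=1,$ because the negative spectrum is discrete. In every case the
limit is $2\lambda_+,$ which is a contradiction.

Now suppose that $E$ and $\vartheta$ are constant, that the potential is
$q_\alpha(x^\alpha)$ on all of $\bbR^d,$ and that $\pa_r,\nabla_T$ are replaced by
$\pa_{x_\alpha},\nabla_{x^\alpha}.$ Take the Fourier transform in $x_\alpha$ and
apply~\eqref{fiber} with $\lambda=E-\xi^2.$ Both inequalities follow, since
$\vartheta\xi^2+\lambda_+\geq\vartheta E$ and $\lambda_+\leq E.$ This includes the case of a zero
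potential, with any axis.

For the general case, take a partition of unity $\sum\chi_i^2=1$ subordinate to cubes of
side $l,$ with $|\pa^\nu\chi_i|\leq Cl^{-|\nu|}.$ If $r_0\gg l,$ each cube that meets $\supp z$
meets at most one tube, and on it $E,$ $\vartheta$ and $x/r$ vary by $O(l/r_0).$ Apply
the special case to each $\chi_iz$ and sum. The errors are
$O(l^{-2}+l/r_0)\|z\|_{H^1}^2,$ and
\begin{equation}\label{ell}
 \|z\|_{H^1}^2\leq C\big(\|z\|^2+\|(\Delta+q^0+E)z\|^2\big).
\end{equation}
It remains to choose $l,$ and then $r_0,$ large.
\end{proof}

\subsection{Radial Weights}
\begin{lemma}\label{lem.carl}
Given $\vep\in(0,1]$ and $c,C_0>0,$ there are $C$ and $r_0$ with the following property.
Let $u\in H^2$ have compact support in an annulus contained in $\{r>r_0\}.$ On this
annulus let $\varphi(r)$ satisfy $|\varphi'|+r|\varphi''|+r^2|\varphi'''|\leq C_0,$ and set
$E=k^2+(\varphi')^2.$ Suppose that one of the following holds:
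\begin{itemize}
\item[$(+)$] $\varphi'\geq0,$\quad $2E+rE'\geq c,$\quad $0\leq\sigma\leq1;$
\item[$(-)$] $\varphi'\leq-c,$\quad $2E+rE'\leq-c,$\quad $\sigma=0.$
\end{itemize}
Then
\begin{equation}\label{carl}
 \|r^{\frac{\vep-1}2}e^\varphi u\|^2\leq C\|r^{\frac{\vep+1}2}e^\varphi(P_0+i\sigma)u\|^2
 +C\sigma\|r^{\frac\vep2}e^\varphi u\|_{H^1}^2.
\end{equation}
\end{lemma}
\begin{proof}
Set
\[
 v=e^\varphi u,\quad z=r^{\frac{\vep-1}2}v,\quad F=r^{\frac{\vep+1}2}e^\varphi(P_0+i\sigma)u,\quad
 D=\pa_r+\frac d{2r}.
\]
We have $e^\varphi P_0e^{-\varphi}=\Delta+q^0+E-B,$ where $B=2\varphi'\pa_r+\Delta\varphi.$ We pair this with
the skew-symmetric operator $X=2r^\vep\pa_r+(d-1+\vep)r^{\vep-1}.$ It satisfies
$Xv=2r^{\frac{\vep+1}2}Dz$ and $B=r^{-\vep}\varphi'X+\varphi''-\vep\varphi'/r.$ For a real function $p,$
integration by parts gives
\begin{align*}
 \Re\langle pv,Xv\rangle&=-\int r^\vep(\pa_rp)|v|^2,\\
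 \Re\langle-\Delta v,Xv\rangle&=\int r^{\vep-1}\big(2\vep|\pa_rv|^2+2|\nabla_Tv|^2+c_\vep r^{-2}|v|^2\big),
\end{align*}
with $c_1=0.$ It follows that
\begin{multline}\label{ident}
 -2\Re\langle F,Dz\rangle=Q_\vep(z)+\int\big(rE'|z|^2+4r\varphi'|Dz|^2\big)\\
 +O\big(r_0^{-1}\|z\|_{H^1}^2+\sigma\|r^{\frac\vep2}v\|_{H^1}^2\big).
\end{multline}
The equation for $z$ gives
\begin{equation}\label{zeq}
 \|(\Delta+q^0+E)z\|^2\leq C\Big(\|F\|^2+\sigma^2\|z\|^2+r_0^{-1}\int r|\varphi'||Dz|^2+r_0^{-2}\|z\|_{H^1}^2\Big).
\end{equation}

In case $(+)$ let $c'=\vep k^2/2C_0.$ Let $\vartheta\in[\vep,1]$ be a smooth function of
$\varphi',$ equal to $\vep$ where $\varphi'\leq c'/2$ and to $1$ where $\varphi'\geq c'.$ Where
$\varphi'\leq c'$ we have $|rE'|\leq\vep k^2,$ so everywhere
\[
 2\vartheta E+rE'\geq\min(c,\vep k^2).
\]
For large $r_0$ we have
$Q_\vartheta(z)\leq Q_\vep(z)+\int r\varphi'|Dz|^2+O(r_0^{-1})\|z\|^2.$ We insert the first
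inequality of Lemma~\ref{lem.mourre}, with a small $\eta,$ into~\eqref{ident}. The error
$\cE$ is estimated by~\eqref{zeq}, and its $Dz$-term is absorbed by the remaining
$3\int r\varphi'|Dz|^2.$ Using~\eqref{ell}, we obtain
\[
 \|z\|_{H^1}^2\leq C\big(\|F\|^2+\|F\|\|z\|_{H^1}+\sigma\|r^{\frac\vep2}v\|_{H^1}^2\big),
\]
which implies~\eqref{carl}.

In case $(-)$ we change the sign of~\eqref{ident}. The term $\int r|\varphi'||Dz|^2$ absorbs
$Q_\vep(z)-Q_0(z),$ up to $O(r_0^{-1})\|z\|^2.$ The second inequality of
Lemma~\ref{lem.mourre} leaves $-\int(2E+rE')|z|^2\geq c\|z\|^2,$ and we conclude as before.
\end{proof}

For $\varphi=\pm\log h_n$ and $kr<n$ we have $E=n^2/r^2$ and $2E+rE'=0.$ These are the
limiting cases of the lemma.

\subsection{Three-Sphere Inequalities and Uniqueness}\label{sec4.3}
\begin{proposition}\label{prop.three}
Fix $\ell_+>k$ and $\eta>0.$ For large $R,$ and $kR\leq n\leq\ell_+R,$ the following hold.
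\begin{enumerate}
\item[(a)] Suppose that $u$ vanishes on $B_R,$ and either is outgoing or belongs to $H^2$
with $P_0u$ decaying. In the second case set $\Phi(u)=0.$ Then
\[
 \|r^{-1}h_n^{-1}u\|\leq e^{\eta R}\big(\|rh_n^{-1}P_0u\|+\Phi(u)^{1/2}\big).
\]
\item[(b)] If $P_0w=0$ in $\bbR^d,$ then
\[
 \|r^{-1}h_nw\|_{L^2(r>R)}\leq e^{\eta R}\big(h_n(R)\|w\|_{L^2(B_R)}+\|\jx^{-1}w\|\big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For $\rho\geq\frac12,$ $\Lambda(\ell,\rho)$ is locally Lipschitz in $\ell,$ uniformly in $\rho.$ We may
therefore assume that $n=\ell R$ with $\ell>k$ fixed. Let $\delta>0$ be small.

For (b), take $\varphi=(1+\delta)^{1/2}\log h_n$ on $R-1\leq r\leq(\ell/k-\delta)R.$ Then
$2E+rE'=-2\delta k^2,$ so $(-)$ holds. Apply Lemma~\ref{lem.carl} to $w,$ cut off in the unit
shells at the two ends of this interval, and bound the commutators by interior
elliptic estimates. This proves (b), because $e^\varphi/h_n\leq e^{O(\delta)R}$ on the interval,
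and $h_n\leq e^{O(\delta)R}$ near its outer end and beyond.

For (a), choose a smooth function $Y$ that vanishes on $(-\infty,0],$ has a smooth
square root, and satisfies $0\leq Y'\leq1$ and $Y(t)\geq t-\delta k^2/2.$ Define $\varphi$ on
$r\geq R/2$ by
\[
 \varphi'=\big[(1-\delta)Y(n^2/r^2-k^2)\big]^{1/2},\qquad\varphi=0\text{ for }kr\geq n.
\]
Then $2E+rE'\geq\delta k^2,$ so $(+)$ holds. Also $\varphi\leq0,$ and
$\sup|\varphi+\log h_n|/R\to0$ as $\delta\to0.$ If $u\in H^2,$ we apply
Lemma~\ref{lem.carl} with $\vep=1$ and $\sigma=0$ to $(1-\chi(r/T-1))u,$ and let $T\to\infty.$

If $u$ is outgoing, let $f=P_0u$ and $u_\sigma=(P_0+i\sigma)^{-1}f.$ By Theorem~\ref{thm.lap},
for some $\mu\in(0,1],$
\[
 \|\jx^{-1}(u_\sigma-u)\|\leq C\sigma^\mu\|rf\|,\qquad
 \sigma\|u_\sigma\|^2\leq\Phi(u)+C\sigma^\mu\|rf\|^2.
\]
Commuting $\jx$ with the resolvent gives $\|\jx u_\sigma\|\leq C\sigma^{-2}\|rf\|.$ We split the
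integral at $r=\sigma^{-4},$ and use the equation to control the gradient, to obtain
\[
 \sigma\|\jx^{\frac\vep2}u_\sigma\|_{H^1}^2\leq C\sigma^{-4\vep}\big(\Phi(u)+\sigma^\mu\|rf\|^2\big).
\]
Apply Lemma~\ref{lem.carl} to $\chi(r-R/2)u_\sigma,$ removing a cut-off at infinity as
before. Since $u=0$ on $B_R,$ the commutator contributes $O(R^2\sigma^\mu\|rf\|).$ Thus
\[
 \|r^{-1}e^\varphi u\|\leq C\|re^\varphi f\|+CR^2\sigma^{-2\vep}\big(\Phi(u)^{1/2}+\sigma^{\mu/2}\|rf\|\big).
\]
Now $\|rf\|\leq h_n(R)\|rh_n^{-1}f\|.$ We take $\sigma=e^{-C_1R}$ with $C_1\mu/2>\Lambda(\ell,1),$ and then
take $\vep$ so small that $4\vep C_1<\eta.$
\end{proof}

\begin{lemma}\label{lem.rellich}
Suppose that $P_0u=0$ for $r>R_1.$ If $u\in H^2,$ or if $u$ is outgoing and $\Phi(u)=0,$
then $u=0$ for $r>R_1.$
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop.three}(a), with $\eta=1$ and $n=\ell R,$ to $\chi(r-R)u.$ For large $R$ this gives
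$\|u\|_{L^2(2R<r<3R)}\leq e^{2R}h_n(2R)/h_n(R).$ Since
$\Lambda(\ell,1)-\Lambda(\ell,2)\to\infty$ as $\ell\to\infty,$ we have $e^{\lambda r}u\in L^2$ for every $\lambda.$

The rest is the argument of~\cite{FH}. Take $\vep=1,$ $\sigma=0$ and $\varphi=\lambda r,$ and
replace $u$ by $\chi(r-R_1-1)u.$ The error term in~\eqref{ident} is then exactly
$-\lambda\int|z|^2/r,$ so
\[
 2\|\nabla z\|^2\leq C(\|z\|+\|F\|)\|z\|_{H^1}+\lambda\|z\|^2.
\]
Pairing the equation with $z$ gives $\lambda^2\|z\|^2\leq\|\nabla z\|^2+C\|z\|^2+\|F\|\|z\|.$ Hence
$\|z\|\leq\|F\|$ for all large $\lambda.$ As $F$ is supported in $r\leq R_1+2,$ it follows that $u$
vanishes for $r>R_1+2.$ Unique continuation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lap}]
We use only Lemma~\ref{lem.mourre} and the $H^2$ case of Lemma~\ref{lem.rellich}, whose
proofs do not depend on the theorem. Let $H=-\Delta-q^0-V,$ and let $A$ generate the dilations.
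The form $i[H,A]$ is bounded on $H^1,$ and the second commutator is bounded on $H^2.$ Hence $H$ is of
class $C^2(A).$ Lemma~\ref{lem.mourre}, with $\vartheta=1$ and $E=k^2,$ and a cut-off give
\[
 \langle i[H,A]z,z\rangle\geq k^2\|z\|^2-C\|Pz\|^2-C\|z\|^2_{H^1(B_{R_1})}
\]
for some $R_1.$ This implies the Mourre estimate at $k^2.$ By Lemma~\ref{lem.rellich} and
unique continuation, $k^2$ is not an eigenvalue. Under these hypotheses Mourre's
theorem states that $\langle A\rangle^{-1}(H-\zeta)^{-1}\langle A\rangle^{-1}$ is H\"older continuous
up to the real axis near $k^2$; see~\cite{Mourre,PSS,ABG}. We can replace
$\langle A\rangle$ by $\jx,$ because $A(H+i)^{-1}\jx^{-1}$ is bounded.
\end{proof}

\section{Cutting Off a Wave-Guide Mode}\label{sec5}
In a bi-infinite wave-guide, cutting off a mode produces the error
\[
 f_j^\pm=(\Delta+q_\alpha+k^2)(\chi\psi_j^\pm)=(\chi''\pm2i\beta_j\chi')\psi_j^\pm.
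\]
This is supported in $0\leq x_\alpha\leq1$ and is $O(e^{-\ka_jr}).$ In a network the tail of the
mode also meets the tubes that make an acute angle with $v_\alpha,$ and there it
decays more slowly. We now correct for this.

\begin{proposition}\label{prop.cut}
For each mode $j$ and each small $\delta>0,$ there are functions $U_j^+$ and
$U_j^-=\overline{U_j^+}$ such that $U_j^\pm-\chi\psi_j^\pm$ is negligible and
$e^{(\ka_j-\delta)r}P_0U_j^\pm\in L^2.$

Suppose that the channels are nondegenerate. Fix a channel $\alpha$ and one of its
propagation constants $\beta,$ and let $\cJ$ be the set of its modes with $\beta_j=\beta.$
There is a non-empty set $\Sigma$ of unit vectors in $v_\alpha^\perp\setminus\cC,$ which is dense in the unit
sphere of $v_\alpha^\perp$ if $d\geq3,$ with the following property. Each $e\in\Sigma$ has a conic
neighborhood in which, for large $r,$
\begin{equation}\label{clear}
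 P_0U_j^+=\mathfrak t f_j^+\quad(j\in\cJ),\qquad P_0U_j^+=0\quad(\beta_j=\beta,\ j\notin\cJ).
\end{equation}
The set $\Sigma,$ the neighborhood and the constant $\mathfrak t\neq0$ do not depend on $\delta.$
\end{proposition}

By~\eqref{hn}, the first statement implies that for all $n\geq0$
\begin{equation}\label{srcbound}
 \|rh_n^{-1}P_0U_j^\pm\|\leq C_\delta e^{-n\tau_{j,\delta}},\qquad k\sinh\tau_{j,\delta}=\ka_j-2\delta.
\end{equation}

\begin{proof}
We cancel the tail on each tube that it meets, then cancel the tails of the
corrections, and so on. Each term is cut off when it has travelled through a total
angle $\pi/2.$ Write $\ka=\ka_j.$

For $0\leq t<\pi/2,$ let $Z_t$ be the set of $\zeta\in\bbC$ such that
$0\leq\Im\zeta\leq\ka-\delta,$ $k^2-\zeta^2$ has a square root $\lambda=\lambda(\zeta)$ with
$\Im\lambda>0,$ and
\begin{equation}\label{Zt}
 \Im\zeta\cos\theta+\Im\lambda\sin\theta\geq\ka\sin(t+\theta)\quad\text{for }0\leq\theta\leq\pi/2-t.
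\end{equation}
The endpoint values of $\theta$ show that $\Im\zeta\geq\ka\sin t$ and $\Im\lambda\geq\delta.$ Hence
$Z_t$ is closed, and $\lambda^2$ is not real on $Z_t$ if $t>0.$

Let $g_\lambda$ be the decaying fundamental solution of $\Delta+\lambda^2$ in $\bbR^{d-1}.$ A
\emph{wave of age $t$} on a channel $\alpha$ is a function
\[
 W(x)=\int e^{i\zeta x_\alpha}\,(g_\lambda*p_\zeta)(x^\alpha)\,d\nu(\zeta).
\]
Here $\nu$ is a finite measure with compact support in $Z_t,$ and the $p_\zeta$ are
bounded in $L^2$ and supported in a fixed compact set. The mode $\psi_j^+$ is a wave of age $0,$
with $\zeta=\beta_j$ and $\lambda=i\ka.$ Let
\[
 \chi_t=\chi(x_\alpha\cos t-|x^\alpha|\sin t),
\]
smoothed on a compact set if $t>0.$ It cuts off to the cone of aperture $\pi/2-t$ about $v_\alpha.$
By~\eqref{Zt}, on $\supp\chi_t$ the local $H^2$-norms of $W$ are $O(e^{-\ka r\sin(t+\theta)}),$ where
$\theta$ is the angle between $x$ and $v_\alpha.$ In particular $\chi_tW$ is negligible if $t>0.$
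We have
\begin{equation}\label{three}
 P_0(\chi_tW)=\chi_t(\Delta+q_\alpha+k^2)W+[\Delta,\chi_t]W+(q^0-q_\alpha)\chi_tW.
\end{equation}
The second term is $O(e^{-\ka r}).$ Outside a compact set, the third term is supported in the tubes
$\alpha'\neq\alpha$ whose angle $\theta$ with $v_\alpha$ is at most $\pi/2-t.$ If $\theta=\pi/2-t,$ then it
is $O(e^{-\ka r})$ on that tube.

Suppose that $\theta<\pi/2-t.$ We claim that, far out on the tube $\alpha',$
\begin{equation}\label{nextsrc}
 q_{\alpha'}W=\int e^{i\zeta'x_{\alpha'}}p'_{\zeta'}(x^{\alpha'})\,d\nu'(\zeta')+O(e^{-(\ka-\delta)r}),
\end{equation}
where $\nu'$ is a finite measure with compact support in $Z_{t+\theta},$ and $p'_{\zeta'}$ is as before.
If $d=2,$ then $g_\lambda(Y)=e^{i\lambda|Y|}/2i\lambda.$ If $d\geq3$ and $Y=(Y_1,Y')$ has $Y_1>|Y'|,$ then
\begin{equation}\label{hankel}
 g_\lambda(Y)=c_d\int_0^\infty e^{(i\lambda-s)Y_1}\,w^{\frac{d-4}2}\,\mathsf j(w|Y'|^2)\,ds,\qquad w=s^2-2i\lambda s.
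\end{equation}
Here $\mathsf j$ is the entire function such that $\mathsf j(|\xi|^2)$ is the mean of
$e^{i\xi\cdot\xi'}$ over unit vectors $\xi'\in\bbR^{d-2}.$ To obtain~\eqref{hankel}, take the
Fourier transform in $Y',$ use $(\lambda^2-|\xi|^2)^{1/2}$ as the radial variable, and move
its contour to $\lambda+i[0,\infty).$

On the tube $\alpha'$ we have $x_\alpha=x_{\alpha'}\cos\theta+O(1).$ In suitable coordinates the argument of
$g_\lambda$ has $Y_1=x_{\alpha'}\sin\theta+O(1)$ and $Y'=O(1).$ The bounded terms do not depend
on $x_{\alpha'}.$ Hence $q_{\alpha'}W$ is a superposition of exponentials $e^{i\zeta'x_{\alpha'}}$ with
\[
 \zeta'=\zeta\cos\theta+\lambda\sin\theta+is\sin\theta,\qquad s\geq0,
\]
where $s=0$ if $d=2.$ Those with $\Im\zeta'>\ka-\delta$ make up the remainder
in~\eqref{nextsrc}. The others lie in $Z_{t+\theta}.$ Indeed, when $s=0$ the rotated pair
$(\zeta',\,\lambda\cos\theta-\zeta\sin\theta)$ satisfies~\eqref{Zt} with $t+\theta$ in place of $t.$ Its
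second entry then has positive imaginary part, and so equals $\lambda(\zeta').$ Increasing
$s$ increases $\Im\zeta'.$ It also increases $\Im\lambda(\zeta'),$ because of the identity
\[
 \big((\Re\zeta)^2-(\Im\lambda)^2\big)\big(1+(\Im\zeta/\Im\lambda)^2\big)=k^2.
\]
Thus~\eqref{Zt} is preserved, and the claim is proved.

Since $\lambda(\zeta')^2$ is not real, we can set
\[
 W'=-\int e^{i\zeta'x_{\alpha'}}\big(\Delta+q_{\alpha'}+\lambda(\zeta')^2\big)^{-1}p'_{\zeta'}\,d\nu'(\zeta').
\]
This is a wave of age $t+\theta$ on the channel $\alpha'.$ For $\chi_{t+\theta}W',$ the first term
in~\eqref{three} cancels the integral in~\eqref{nextsrc} outside a compact set. Each
step increases the age by at least the smallest angle between two channels, so the
process stops. Let $U_j^+$ be the sum of all the cut-off waves. After halving $\delta,$ this
proves the first statement.

Outside the tubes and a compact set, $P_0U_j^+$ is the sum of the terms $[\Delta,\chi_t]W.$
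The term of age $0$ is $f_j^+.$ Each term is supported within a bounded distance of the cone
over a sphere of radius $\pi/2-t$ about a channel end. This sphere consists of end points of routes
from $v_{\alpha(j)},$ and it does not depend on $\delta.$

If $d\geq3,$ a sphere of radius less than $\pi/2$ meets the equator $S^{d-1}\cap v_\alpha^\perp$ in a
nowhere dense subset of that equator. So does the equator of any $v_{\alpha'}\neq\pm v_\alpha.$ Removing these
subsets and $\cC,$ we obtain $\Sigma,$ with $\mathfrak t=1.$

If $d=2,$ let $\Sigma$ consist of the vector $e$ from Definition~\ref{def.nd}. All the exponents have
$\Im\zeta=\ka\sin t,$ so nothing is discarded when $\delta$ is small. Only the waves that
follow the quarter circle from $v_\alpha$ contribute near $e,$ and there each of their
cut-offs equals $\chi(x_\alpha).$ At a tube crossed by this arc, the incident wave and its
correction add up to a solution of the transverse ordinary differential equation. This solution is a multiple of
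$e^{i\lambda y}+\mathfrak r'e^{-i\lambda y}$ before the tube, and the same multiple of $\mathfrak t'e^{i\lambda y}$ beyond it.
Uniqueness for the initial value problem shows that $\mathfrak t'\neq0.$ We take $\mathfrak t$ to be the
product of these coefficients.
\end{proof}

\section{The Lower Bound}\label{sec6}
\subsection{Detecting the Tail}
Let $\alpha,\beta,\cJ$ and $\Sigma$ be as in Proposition~\ref{prop.cut}, with
$\beta=k\cosh\tau$ and $\ka=k\sinh\tau.$ For $j\in\cJ$ and a unit vector $e\perp v_\alpha,$ set
\[
 \phi_j^\sharp(e)=\int q_\alpha(y)\phi_j(y)e^{\ka e\cdot y}\,dy.
\]
These functions are linearly independent on $\Sigma.$ To see this, let
$\phi=\sum c_j\phi_j=-g_{i\ka}*(q_\alpha\phi),$ and suppose that $\phi^\sharp=0$ on $\Sigma.$ If $d\geq3,$ then
$\phi^\sharp$ vanishes on the whole sphere, and the addition theorem for $g_{i\ka}$ shows that
$\phi$ vanishes outside a ball. If $d=2,$ then $\phi$ vanishes on a half-line. In both cases
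$\phi=0$ by unique continuation. Hence there is a finite set $\Sigma'\subset\Sigma$ such that
\begin{equation}\label{inj}
 \max_{e\in\Sigma'}\Big|\sum_{j\in\cJ}c_j\phi_j^\sharp(e)\Big|\geq C^{-1}|c|.
\end{equation}

\begin{lemma}\label{lem.test}
Fix a unit vector $e\perp v_\alpha$ and $\rho_0>0.$ There are solutions $T=T_R$ of $(\Delta+k^2)T=0$ in $\bbR^d$
with the following properties. First,
\begin{equation}\label{Tbound}
 |T|+|\nabla T|\leq Ce^{\ka r+Rg(x/R)},
\end{equation}
where $g\leq0$ is continuous, vanishes only at $\rho_0e,$ and satisfies $g(x)\leq C-\ka|x|.$ Second,
for some constants $C_*\neq0$ and $c>0,$ and all $j\in\cJ,$
\begin{equation}\label{Tpair}
 \int Tf_j^-=C_*\phi_j^\sharp(e)+O(e^{-cR}),\qquad\int Tf_j^+=O(e^{-cR}).
\end{equation}
\end{lemma}
\begin{proof}
Let $x_1=x_\alpha,$ $x_2=x\cdot e,$ and $n_0=\lfloor2\beta\rho_0R\rfloor.$ We use a cylindrical wave whose axis
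passes through $-\rho_0Re$:
\[
 T(x)=e^{n_0\tau-\ka\rho_0R}\int_0^{2\pi}e^{ik(x_1\cos\theta-(x_2+\rho_0R)\sin\theta)+in_0\theta}\,d\theta.
\]
Moving the contour to $\Im\theta=s$ gives~\eqref{Tbound} with
\[
 g(x)=\min_{0\leq s\leq\tau+1}\big(k\varrho(x)\sinh s-2\beta\rho_0(s-\tau)\big)-\ka(|x|+\rho_0),
\]
where $\varrho(x)^2=x_1^2+(x_2+\rho_0)^2.$ The choice $s=0$ gives $g\leq C-\ka|x|.$ The choice $s=\tau$ gives
$g\leq\ka(\varrho-|x|-\rho_0)\leq0.$ If $g(x)=0,$ then $x$ lies on the ray through $e,$ and the minimum is
attained at $s=\tau.$ The latter means that $\varrho=2\rho_0,$ so $x=\rho_0e.$

For $\xi_1^2+\xi_2^2=k^2,$ the equation for $\phi_j$ gives
\[
 \int f_j^\pm e^{i(\xi_1x_1+\xi_2x_2)}dx=\frac{i\beta^{-1/2}}{\xi_1\pm\beta}
 \int\chi'(t)e^{i(\xi_1\pm\beta)t}dt\int q_\alpha\phi_je^{i\xi_2e\cdot y}dy.
\]
We insert this, with $(\xi_1,\xi_2)=k(\cos\theta,-\sin\theta),$ into the integral for $T.$ Then we move the contour
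to $\Im\theta=s,$ where $s>\tau$ satisfies $k\sinh s-\ka<2\beta(s-\tau).$ The integral over the new
contour is $O(e^{-cR}).$ For $f_j^-$ we cross a simple pole at $\theta=i\tau,$ which contributes
$C_*\phi_j^\sharp(e).$ For $f_j^+$ the pole is at $\theta=\pi+i\tau,$ and contributes $O(e^{-2\ka\rho_0R}).$
\end{proof}

\subsection{Proof of Part 1 of Theorem~\ref{thm.main}}
Suppose that~\eqref{main} fails along a sequence $R\to\infty,$ for certain junctions, unit
vectors $a,$ and numbers $n.$ It suffices to treat the case where $n/R$ is bounded. That
case implies~\eqref{crude}, and~\eqref{crude} implies~\eqref{main} when $n/R$ is large.

Let $u=u_a$ and $b=Sa.$ After passing to a subsequence, the limits
\[
 t_j=\lim R^{-1}\log(|a_j|+|b_j|),\qquad t_*=\lim R^{-1}\log L(a)^{1/2}
\]
exist in $[-\infty,0],$ and $n/R$ converges. At its limit $\ell$ we have
\begin{equation}\label{fail}
 \max_j\,(t_j-\ell\tau_j)>\max\big(t_*,\ m-\Lambda(\ell,1)\big).
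\end{equation}
This is an open condition on $\ell,$ and the left side is piecewise linear. So we can choose
$\ell_0$ such that, for $\ell$ near $\ell_0,$ \eqref{fail} holds and its left side equals $t-\ell\tau$ for
fixed $t,\tau.$ Then
\begin{equation}\label{dom}
 t_j\leq t\ \text{ if }\tau_j=\tau,\qquad t_j-\ell_0\tau_j<t-\ell_0\tau\ \text{ if }\tau_j\neq\tau.
\end{equation}
Let $\alpha$ be a channel containing a mode with $(t_j,\tau_j)=(t,\tau),$ and define $\beta,\ka,\cJ$
accordingly. If $\ell\leq\beta,$ then $\Lambda(\ell,1)\leq\ell\tau,$ which is incompatible with~\eqref{fail}.
Hence $\rho_0=\ell_0/\beta>1.$ By~\eqref{inj}, after passing to a further subsequence, there is an
$e\in\Sigma'$ with
\begin{equation}\label{big}
 \Big|\sum_{j\in\cJ}a_j\phi_j^\sharp(e)\Big|+\Big|\sum_{j\in\cJ}b_j\phi_j^\sharp(e)\Big|\geq e^{tR-o(R)}.
\end{equation}

We now remove the modes from $u.$ Set
\[
 w=u-\sum_j(a_jU_j^-+b_jU_j^+),\qquad f=\sum_j(a_jP_0U_j^-+b_jP_0U_j^+).
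\]
Then $w$ is outgoing, $\Phi(w)=L(a),$ and $P_0w=-f$ for $r>R.$ In what follows $o(1)$ denotes a
quantity that tends to zero as $R\to\infty$ and then $\delta\to0.$ The positive constants $c,c',c''$ do
not depend on $\delta.$

Cut off $w$ in the middle third of $A_R,$ and apply Proposition~\ref{prop.three}(a) with $n=\ell R.$ The
commutator contributes at most $e^{(m-\Lambda(\ell,1)+o(1))R}.$ By~\eqref{srcbound} and~\eqref{fail},
for $\ell$ near $\ell_0,$
\[
 \|r^{-1}h_n^{-1}w\|_{L^2(r>R+2)}\leq e^{(t-\ell\tau+o(1))R}.
\]
We have $\Lambda(\beta\rho,\rho)=\beta\rho\tau-\ka\rho.$ So, using $\ell=\beta\rho$ on a thin shell about $r=\rho R,$ we obtain
\begin{equation}\label{wsmall}
 \|e^{\ka r}w\|_{L^2(\mathcal B)}\leq e^{(t+o(1))R},
\end{equation}
where $\mathcal B$ is the ball of radius $cR$ about $\rho_0Re,$ and $c$ is small.

After decreasing $c,$ we have $q^0=V=0$ on $\mathcal B,$ and~\eqref{clear} holds there. Thus on $\mathcal B$
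\[
 f=f_\cJ+f',\qquad f_\cJ=\sum_{j\in\cJ}(\bar{\mathfrak t}a_jf_j^-+\mathfrak tb_jf_j^+),
\]
where $f'$ comes from the modes with $\tau_j\neq\tau.$ For these, \eqref{hn} and~\eqref{dom} give
\[
 t_j-\ka_j\rho_0\leq t_j-\ell_0\tau_j+\Lambda(\ell_0,\rho_0)<t-\ell_0\tau+\Lambda(\ell_0,\rho_0)=t-\ka\rho_0.
\]
Decreasing $c$ once more, we get $\|e^{\ka r}f'\|_{L^2(\mathcal B)}\leq e^{(t-c'+o(1))R}.$

Let $\Psi$ be a cut-off supported in $\mathcal B$ and equal to $1$ on the concentric ball of half the
radius. With $T$ from Lemma~\ref{lem.test}, Green's formula gives
\[
 \int Tf_\cJ=\int(1-\Psi)Tf_\cJ-\int\Psi Tf'-\int w\,[\Delta,\Psi]T.
\]
The first and third integrals on the right are supported where $g(x/R)$ is negative and bounded away from $0.$
Also $|f_\cJ|\leq e^{(t+o(1))R}e^{-\ka r}.$ By~\eqref{Tbound} and~\eqref{wsmall}, all three terms are at most
$e^{(t-c''+o(1))R}.$ The same holds with $\overline T$ in place of $T.$ On the other hand,
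by~\eqref{Tpair} and~\eqref{big},
\[
 \Big|\int Tf_\cJ\Big|+\Big|\int\overline Tf_\cJ\Big|\geq e^{tR-o(R)}.
\]
For small $\delta$ this is a contradiction.\qed

\section{Construction of Optimal Junctions}\label{sec7}
We first construct the desired fields outside the junction. We then find a
potential that supports them.

\subsection{The Exterior Fields}
We need two facts about outgoing solutions $G_0g$ with $g\in L^2(B_1).$

First, $b(G_0g)$ can be any vector in $\bbC^N.$ Indeed, by~\eqref{recip},
$2ib_j(G_0g)=\int gu^0_{\be_j},$ where $u^0_a$ denotes the solution for $V=0.$ These solutions are
linearly independent on $B_1$ by unique continuation.

Second, there is a space $\mathcal W$ of these functions, of dimension $2N,$ on which $b=0$ and $\Rad$ is positive
definite. To see this, let $g$ be the restriction to $B_1$ of an entire solution of
$(\Delta+k^2)g=0.$ If $\Phi(G_0g)=0,$ then $G_0g$ vanishes outside $B_1$ by Lemma~\ref{lem.rellich}.
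Since $q^0=0$ on $B_1,$ it follows that $\int|g|^2=\int\bar g(\Delta+k^2)G_0g=0.$ So $\Phi$ is
positive definite on an infinite dimensional space, in which the condition $b=0$ has finite codimension.

\begin{lemma}\label{lem.ext}
Fix $\ell_+>k$ and $\eta'>0.$ Let $R$ be large, $kR\leq n\leq\ell_+R,$ and $|a|,|b|\leq1.$ There is an
admissible $u,$ with amplitudes $a$ and $b,$ such that $P_0u=0$ for $r>R-1$ and
\[
 \Rad(u)^{1/2}\leq e^{\eta'R}Z,\qquad\|u\|_{L^2(B_{R+2})}\leq e^{\eta'R}(1+Zh_n(R)),
\]
where $Z=\sum_j(|a_j|+|b_j|)e^{-n\tau_j}.$
\end{lemma}
\begin{proof}
We use the duality between three-sphere inequalities and Runge approximation, as
in~\cite{RS}. By linearity it suffices to treat the amplitudes of one function
$U=U_j^\pm.$ Let $f$ be the restriction of $P_0U$ to $r>R-1,$ and let $h=h_n(R-1)\leq Ch_n(R).$

The operator $\Pi=(G_0^*-G_0)/2i$ satisfies $P_0\Pi=0$ and $\langle\Pi f,f\rangle=\Phi(G_0f).$ Since
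$\jx^{-1}\Pi\jx^{-1}$ is bounded and non-negative, $\|\jx^{-1}\Pi f\|^2\leq C\langle\Pi f,f\rangle$ for any decaying
$f.$ Let $g\in L^2(B_{R-1})$ minimize
\[
 I=\langle\Pi(f-g),f-g\rangle+h^{-2}\|g\|^2,
\]
and set $w=\Pi(f-g).$ The Euler--Lagrange equation is $w=h^{-2}g$ on $B_{R-1}.$ Hence
\[
 I=\langle w,f\rangle,\qquad h\|w\|_{L^2(B_{R-1})}+\|\jx^{-1}w\|\leq CI^{1/2}.
\]
By Proposition~\ref{prop.three}(b) and~\eqref{srcbound}, with $\delta$ small,
\[
 I\leq\|rh_n^{-1}f\|\,\|r^{-1}h_nw\|_{L^2(r>R-1)}\leq e^{\eta'R/2-n\tau_j}I^{1/2}.
\]

Set $u=U-G_0(f-g).$ Then $P_0u=0$ for $r>R-1,$ and the norm of $u$ on $B_{R+2}$ is at most
$CR^2(1+hI^{1/2}).$ By~\eqref{balance}, $\Rad(u)+|b(u)-b(U)|^2\leq I.$ We correct the outgoing
amplitude by adding $G_0g',$ where $g'\in L^2(B_1)$ and $\|g'\|\leq CI^{1/2}.$
\end{proof}

\subsection{Realization by a Potential}
\begin{proposition}\label{prop.real}
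Let $R>2,$ $S^T=S$ and $\|S\|<1.$ Suppose that $u_1,\dots,u_N$ are admissible, solve $P_0u_j=0$ for
$r>R-1,$ have the amplitudes $\be_j$ and $S\be_j,$ and satisfy $\Phi(u_i,u_j)=0.$ Then there is a
junction $0\leq V\in\cC^\infty_c(B_R)$ with scattering matrix $S,$ such that
\[
 \|u_{\be_j}-u_j\|_{L^2(R_2<r<R+2)}+\|u_{\be_j}\|_{L^2(B_{R_1})}\leq1.
\]
Here $R-1<R_1<R_2<R,$ and $R_2-R_1$ can be taken as small as we like.
\end{proposition}
\begin{proof}
Let $0\leq V_1\in\cC_c^\infty(B_1)$ equal $1$ on $B_{1/2},$ and let $P_1=P_0+V_1.$ Choose a thin layer
$\Omega=\{R_1<r<R_2\}$ such that $P_1$ has no Dirichlet null space on $\Omega$ or on $B_{R_1}.$ Let
$\cN_0$ be its Dirichlet-to-Neumann map on $\Omega.$ We first solve the problem with a
non-local interaction on $\pa\Omega,$ and then replace that interaction by a potential.

Choose vectors $\xi_j$ with $|\xi_j|^2=k^2+1,$ such that the vectors $\pm(\xi_i+\xi_j),$ $i\leq j,$ are distinct. By
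the Runge approximation theorem, there are solutions of $P_1u=0$ in $B_R$ that approximate
$e^{i\xi_j\cdot x}$ on $B_{1/2}.$ We redefine $u_j$ on $B_{R_1}$ to be a small multiple of such a
solution. We can thus arrange that, on $B_{1/2},$ the $u_j$ and their conjugates are
linearly independent, and so are the products $u_iu_j,$ $i\leq j,$ and their conjugates.

The $u_j$ are now defined off $\Omega.$ The traces of the $u_j$ and $\bar u_j$ on $\pa\Omega$ span a space $\cU$ of dimension $2N.$
For any two of these functions, $\int_{\pa\Omega}(w\pa_\nu w'-w'\pa_\nu w)=0,$ where $\nu$ is the normal
pointing out of $\Omega.$ On the inner sphere this is Green's formula. On the outer sphere it
follows from~\eqref{recip}, $S^T=S,$ and $\Phi(u_i,u_j)=0.$ Hence there is a real symmetric operator
$\cK:H^{1/2}(\pa\Omega)\to H^{-1/2}(\pa\Omega),$ of finite rank, such that $\pa_\nu u_j=(\cN_0+\cK)u_j.$

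For a compact, real symmetric $\cK',$ and a real $W\in\cC_c^\infty(B_{1/2}),$ consider the equation
\begin{equation}\label{model}
 (P_1+W)u=(\cK'u)\,\delta_{\pa\Omega}.
\end{equation}
It says that $(P_1+W)u=0$ off $\pa\Omega,$ and that the normal derivative from outside $\Omega$ is
$(\cN_0+\cK')u.$ We seek solutions that are admissible near infinity, with a given incoming
amplitude. Applying $(P_1+i0)^{-1}$ turns this into an equation of the form identity plus
compact on $H^1(B_R).$ The $u_j,$ extended to $\Omega$ as solutions, satisfy~\eqref{model} for
$(\cK',W)=(\cK,0).$

We modify $\cK$ so that these solutions are unique. Let $\cK_1\geq0$ be compact, real symmetric, and have null
space $\cU.$ Suppose that $w_s\neq0$ is an outgoing solution for $(\cK+s\cK_1,0),$ with $s\in\bbR.$ It has zero flux,
so it vanishes for $r>R_2,$ by Lemma~\ref{lem.rellich}. We claim that $\cK_1w_s\neq0.$
Otherwise $w_s$ has the same Cauchy data on $\pa\Omega$ as a function
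$\sum c_ju_j+\overline{\sum c'_ju_j},$ which then vanishes for $r>R_2.$ Pairing with $\chi\psi_j^\pm$ gives
$c=-\overline{Sc'}$ and $Sc=-\overline{c'}.$ Since $\|S\|<1,$ we get $c=c'=0.$ Thus $w_s$ has zero trace on
$\pa\Omega,$ and so $w_s=0,$ which proves the claim. For $s\neq s',$ Green's formula gives
$\langle\cK_1w_s,w_{s'}\rangle=0.$ By separability, $w_s$ exists for only countably many $s.$
We replace $\cK$ by $\cK+s\cK_1$ for some other $s.$

Now~\eqref{model} is uniquely solvable for $(\cK',W)$ near $(\cK,0).$ The solutions, and the
symmetric matrix $S(\cK',W)$ of their outgoing amplitudes, depend smoothly on
$(\cK',W),$ and $S(\cK,0)=S.$ By~\eqref{recip}, the derivative in $W$ at this point is
\[
 W\longmapsto\frac i2\int Wu_iu_j.
\]
By the independence of the products, this maps some finite dimensional space of real
functions $W$ isomorphically onto the complex symmetric matrices. The implicit function theorem
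gives, for each $\cK'$ near $\cK,$ a small $W$ with $S(\cK',W)=S.$

By Lemma~\ref{lem.dense} in Appendix~\ref{appA}, we can take $\cK'=\cN_{V_2}-\cN_0,$ where $\cN_{V_2}$ is the
Dirichlet-to-Neumann map of $P_1+V_2,$ and $0\leq V_2\in\cC_c^\infty(\Omega).$ Off $\Omega,$ the solutions
of~\eqref{model} are then those of the junction $V=V_1+W+V_2\geq0.$
\end{proof}

\subsection{Proof of Part 2 of Theorem~\ref{thm.main}}
Let $a^1,\dots,a^N$ be an orthonormal basis of eigenvectors of $\Id-S^*S,$ with eigenvalues $L_i.$
By~\eqref{crude}, $e^{-CR}\leq L_i\leq1.$ Hence there is an $n_i$ with $h_{n_i}(R)L_i^{1/2}=e^{mR},$ and it
satisfies $kR\leq n_i\leq\ell_+R,$ where $\ell_+$ is independent of $R$ and $S.$

Fix $\eta'<\min(m,\eta).$ Let $u^i$ be given by Lemma~\ref{lem.ext}, for $n=n_i$ and the amplitudes $a^i$ and $Sa^i.$
By~\eqref{main}, $Z\leq2Ne^{-\eta R}L_i^{1/2}.$ Therefore, as $R\to\infty,$
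\[
 \Rad(u^i)=o(1)L_i,\qquad\|u^i\|_{L^2(B_{R+2})}=o(e^{mR}).
\]
It follows that the Hermitian matrix $\diag(L_i)-(\Rad(u^i,u^l))$ lies between $0$ and $\Id.$
The space $\mathcal W$ has a subspace of dimension $N$ that is $\Rad$-orthogonal to all the $u^i.$ In it we choose
$w^1,\dots,w^N$ having this matrix as their Gram matrix. Their norms on $B_{R+2}$ are $O(R).$

The functions $u^i+w^i$ have the amplitudes $a^i$ and $Sa^i,$ and
$\Rad(u^i+w^i,u^l+w^l)=L_i\delta_{il}.$ By~\eqref{balance}, $\Phi$ vanishes on their span. After a
unitary change of basis, Proposition~\ref{prop.real} applies and completes the proof.\qed

\section{Conclusion}
For nondegenerate channels we have found all the channel-to-channel scattering
matrices, and the exponential rate at which the least loss decreases with the size of
the junction. Reciprocity and strict loss of energy are the only constraints on the matrix. The
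rate is determined by the decay of the modes outside the channels.

Several questions remain. When the permittivity in the junction is subject to a fixed
bound, our lower estimate still applies, but we do not know whether it is attained. We have not
determined the factor $e^{o(R)}.$ If two opposite channels have a common propagation
constant, then their tails can cancel, and a different law may hold. Finally, the
estimates of Section~\ref{sec4} are proved only for the scalar equation. For Maxwell's
equations the material enters the principal part, and the commutator estimates are
more delicate; see~\cite{EMQV}.

\appendix
\section{Appendix: Density of Dirichlet-to-Neumann Maps}\label{appA}
The following lemma belongs to the circle of ideas that local media can have arbitrary
non-local limits; compare~\cite{CS,MS}. The first step of its proof is the usual
approximation of a point interaction~\cite{AGHH}, carried out at a fixed energy.

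\begin{lemma}\label{lem.dense}
Let $\Omega$ be a bounded, connected, smooth domain, and let $q$ be real, bounded, and zero on
a ball $B\Subset\Omega.$ Call $V$ \emph{regular} if $\Delta+q+V+k^2$ has no Dirichlet null space, and then
let $\cN_V$ be its Dirichlet-to-Neumann map. Suppose that $0$ is regular. Then the operators
$\cN_V-\cN_0,$ with $0\leq V\in\cC_c^\infty(B)$ regular, are norm dense in the compact, real symmetric
operators from $H^{1/2}(\pa\Omega)$ to $H^{-1/2}(\pa\Omega).$
\end{lemma}
\begin{proof}
We may use bounded potentials $V\geq0$ with compact support in $B,$ and smooth them at the end. Let
$\Gamma_V$ be the Dirichlet Green's function of $-(\Delta+q+V+k^2).$ For $x_0\in B\setminus\supp V,$ and a
real differential operator $D$ with constant coefficients, let
$\Gamma^D=D_{x'}\Gamma_V(\cdot,x')|_{x'=x_0}.$

We call $D$ \emph{attainable} if the following holds for all regular $V,$ all such $x_0,$ and all $\sigma\in\bbR.$ There
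are regular $V_i\geq V,$ with $\supp(V_i-V)$ shrinking to $x_0,$ such that
\begin{equation}\label{attain}
 \Gamma_{V_i}\longrightarrow\Gamma_V+\sigma\,\Gamma^D\otimes\Gamma^D.
\end{equation}
The convergence is in the norm of operators from $H^{-1}$ to $H^1_0,$ after a neighborhood of $x_0$
is cut off on both sides. By elliptic regularity it implies the convergence of $\cN_{V_i}.$ It also implies that
$\Gamma_{V_i}-\Gamma_V$ converges, with all derivatives, at points of $B\setminus\supp V$ other than $x_0.$
We show that every $D$ is attainable.

\emph{Step 1: $D=1.$} Take $x_0=0.$ Let $g$ be a real radial fundamental solution of $-(\Delta+k^2),$ and
let $g'$ be the smooth radial solution with $g'(0)=1.$ For $c\in\bbR$ set $w=g+cg'.$ We add the potential
$\mu^2/\delta^2-k^2$ on $B_\delta,$ where $\mu$ is chosen so that
\[
 -\mu J_{d/2}(\mu)/J_{d/2-1}(\mu)=\delta\,\pa_rw(\delta)/w(\delta).
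\]
The smooth radial solution inside $B_\delta$ then continues as a multiple of $w.$ The right side is negative and
tends to $2-d;$ if $d=2,$ it is asymptotic to $1/\log\delta.$ The left side decreases from $0$ to $-\infty$
on $(0,j_*),$ where $j_*$ is the first positive zero of $J_{d/2-1}.$ So we can choose $\mu$ to stay away from
$j_*,$ and $\mu/\delta\to\infty.$ In particular the potential is positive.

If $u\in H^1(\bbR^d)$ has vanishing spherical means, then
$\int_{B_\delta}|u|^2\leq(\delta/j_*)^2\|\nabla u\|^2,$ by separation of variables; the extremal has
angular degree one. Hence, on a small fixed ball, the Dirichlet problem for such functions is uniformly coercive. A free
solution with vanishing spherical means is $O(r),$ so its product with the potential is
$O(\delta^{d/2})$ in $H^{-1}.$ Thus the Dirichlet-to-Neumann map of the small ball converges in norm. The limit
is the free map on functions of mean zero, and is given by $w$ on constants.

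The limiting problem in $\Omega$ is Fredholm. It is uniquely solvable if $c\neq c_0,$ where $c_0$ is the value of
$\Gamma_V(x,0)-g(x)$ at $x=0.$ Its Green's function is then
$\Gamma_V+(c-c_0)^{-1}\Gamma^1\otimes\Gamma^1.$ This proves~\eqref{attain} for $D=1.$

\emph{Step 2: sums and derivatives.} Let $D_1,D_2$ be attainable. They matter only modulo $\Delta+k^2,$ so we may
assume that their symbols are non-zero harmonic polynomials, with leading parts $H_1,H_2.$ The polynomial
$|\xi|^2$ is irreducible over $\bbR$ and divides neither $H_i,$ so it does not divide $H_1H_2.$ Hence
$H_1H_2(\pa),$ applied to the fundamental solution of $\Delta,$ is not supported at the origin. This function gives the
leading singularity of
\[
 \Gamma_{12}(z)=D_{1,x}D_{2,x'}\Gamma_V(x,x')\big|_{x=x_0,\ x'=x_0+z}.
\]
Therefore $|\Gamma_{12}(z)|\to\infty$ as $z\to0$ along a dense set of directions.

Apply~\eqref{attain} first to $D_1$ at $x_0,$ with strength $\pm1/\Gamma_{12}(z).$ Then apply it to $D_2$ at
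$x_0+z,$ with strength $\sigma_2.$ Write $\Gamma^{D_2}_z$ for $\Gamma^{D_2}$ with pole at $x_0+z.$ We obtain
approximations to
\[
 \Gamma_V\pm\Gamma_{12}(z)^{-1}\,\Gamma^{D_1}\otimes\Gamma^{D_1}
 +\sigma_2\,(\Gamma^{D_2}_z\pm\Gamma^{D_1})\otimes(\Gamma^{D_2}_z\pm\Gamma^{D_1}).
\]
The second term disappears as $z\to0.$ With the plus sign and $\sigma_2=\sigma,$ we see that $D_1+D_2$ is attainable.
With the minus sign, $D_1=D_2$ and $\sigma_2=\sigma/|z|^2,$ we see that the derivative of $D_1$ in the direction
$z/|z|$ is attainable. These directions span $\bbR^d,$ so every $D$ is attainable.

\emph{Step 3.} In~\eqref{attain} we have $\cN_{V_i}\to\cN_V-\sigma p_D\otimes p_D.$ Here $p_D$ maps Dirichlet data to the
value at $x_0$ of $D$ applied to the solution. By unique continuation, the $p_D$ are dense in the real space
$H^{-1/2}(\pa\Omega).$ So to any $\cN_V$ we can add, with an arbitrarily small error, any real symmetric operator of rank one.
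Repeating this finitely many times proves the lemma.
\end{proof}

\section{Appendix: Almost Every Frequency}\label{appB}
We prove Theorem~\ref{thm.ae}. By Theorem~\ref{thm.law} and the continuity of $\gamma_j(m),$ it suffices to show that, for
almost every $\omega,$ the near field of $\epsilon_R$ grows at most polynomially in $R.$ We fix a compact
interval $I\subset(0,\infty)$ of frequencies. Below, $C$ is independent of $R$ and of $\omega\in I.$ The number of modes is
bounded on $I.$

Write $\epsilon=\epsilon_R$ and $P=\Delta+\omega^2\epsilon.$ The operator $\mathcal L=-\epsilon^{-1}\Delta$ is self-adjoint on
$L^2(\epsilon\,dx).$ For $h\in L^2$ with compact support in $r>R,$ set
\[
 w_\sigma=(P+i\sigma\epsilon)^{-1}h,\qquad
 \Theta_h(\omega)=\liminf_{\sigma\to0^+}\ \sigma\int\epsilon|w_\sigma|^2.
\]
The spectral theorem for $\mathcal L$ and Fatou's lemma give $\int_I\Theta_h\,d\omega\leq C\|h\|^2.$

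We claim that $|\int hu_a|^2\leq C\Theta_h(\omega)$ for $|a|=1.$ It suffices to take $a=\be_j.$ Let
\[
 u^\sigma=e^{-\sigma x_\alpha}\chi\psi_j^--(P+i\sigma)^{-1}P(\chi\psi_j^-),
\]
which converges locally to $u_{\be_j}.$ The outgoing function $u_{\be_j}-\chi\psi_j^-$ has flux $1.$
By~\eqref{fluxpos} and a direct computation for the first term,
\[
 \limsup_{\sigma\to0^+}\big(\sigma\|u^\sigma\|^2+\sigma^{-1}\|Pu^\sigma\|^2\big)\leq C.
\]
On $B_R$ the function $(P+i\sigma\epsilon)u^\sigma$ is $O(\sigma),$ with a constant that depends on the junction. That region
therefore does not affect the limit, and
\[
 \limsup_{\sigma\to0^+}\ \sigma^{-1}\int\epsilon^{-1}|(P+i\sigma\epsilon)u^\sigma|^2\leq C.
\]
The claim follows from $\int hu^\sigma=\int w_\sigma(P+i\sigma\epsilon)u^\sigma$ and the Cauchy--Schwarz inequality.

Finally, choose an even Schwartz function $F,$ with $F\geq\frac12$ on $I,$ whose Fourier transform is supported in a
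sufficiently small interval. For $x\in A_R,$ let $h_x$ be the kernel of $F(\sqrt{\mathcal L})$ at $x.$ By finite propagation speed, $h_x$
is supported within distance $\frac12$ of $x,$ and is the same as for $\epsilon^0.$ By elliptic regularity $\|h_x\|\leq C.$
Since $\mathcal Lu_a=\omega^2u_a,$ we have $F(\omega)u_a(x)=\int h_xu_a.$ Hence the near field satisfies
\[
 M^2\leq\Theta^R(\omega):=C\int_{A_R}\Theta_{h_x}(\omega)\,dx,\qquad\int_I\Theta^R\,d\omega\leq CR^{d-1}.
\]
Thus $\sum_RR^{-d-1}\Theta^R(\omega)$ is finite for almost every $\omega\in I,$ which gives the polynomial bound.\qed

\end{document}
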